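\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheoremstyle{custom}{9pt}{9pt}{\upshape}{}{\bfseries}{}{0.4em}{}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{custom}
\newtheorem{nr}[subsection]{}

\newcommand{\df}{\emph}
\newcommand{\tto}{\nrightarrow}
\newcommand{\two}{\mathbf{2}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Cls}{\mathbf{Cls}}
\newcommand{\KlAlg}{\mathbf{KlAlg}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\TM}{T_{\!_M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathsf{D}}
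\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\title{A short proof of the Kleisli presentation of lax algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Seal's theorem that the lax algebras of a Kleisli extension are the same as towers of Kleisli morphisms. Two substitutions into the transitivity law remove the extension from the axioms. One Galois connection then turns each axiom for lax algebras into the corresponding axiom for towers. The argument uses nothing about the extension beyond its definition, and it does not need the quantale to be completely distributive.
\end{abstract}

\section{Introduction}

In \cite[Theorem 4.3]{Seal:2009}, Seal obtained a concrete isomorphism
\[
\Alg(\T,\V)\cong\KlAlg(\T,\V)
\]
for every monad $\T=(T,e,m)$ that factors coherently through complete lattices, and every completely distributive unital quantale $\V$. An object on the left carries a $\V$-valued convergence relation $r$, in the tradition of Barr \cite{Barr:1970}. An object on the right carries a family $(\alpha^a)_{a\in\V}$ of neighborhood maps, a notion that combines G\"ahler's monadic topologies \cite{Gahler:1992} with Zhang's towers \cite{Zhang:2000}. For the filter monad and the two-element chain $\two$, these are two descriptions of a topological space, linked by the rule that a filter converges to a point exactly when it refines the neighborhood filter. In general, the rule reads
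\[
a\le r(\x,z)\iff\x\le\alpha^a(z)\ .
\]

One would like to prove the theorem by substituting this equivalence into the axioms. The obstacle is the transitivity law for $r$, which involves elements of $T^2X$ and the Kleisli extension $\TM$ of $T$. Seal deals with it by first establishing a series of properties of $\TM$. We show instead that transitivity is equivalent to a condition involving only elements of $TX$. This condition yields the rule above as a special case, and the substitution then finishes the proof. Complete distributivity plays no role.

The subject has been revisited several times. Schubert and Seal \cite{Schubert/Seal:2008} study Kleisli, strata and tower extensions in a common framework, and \cite[Chapter IV]{HST:2014} is a textbook account. Hofmann and Seal \cite{Hofmann/Seal:2015} allow an arbitrary quantale, but for monads enriched over it and with a different Kleisli extension, so that a single neighborhood map takes the place of the tower. Lai and Tholen \cite[Proposition 2.6]{Lai/Tholen:2016} pass between $\V$-valued closure operators and closure towers without any distributivity hypothesis. Remarks \ref{compare} and \ref{credit} specify what our proof saves and what it borrows.

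Section \ref{defs} contains the definitions. The proof consists of Proposition \ref{key} in Section \ref{trans}, and of the substitution carried out in Section \ref{main}. Section \ref{clos} draws a consequence for closure spaces.

\section{Lax algebras and towers}\label{defs}

The notions below are those of \cite{Seal:2009}, written elementwise. Throughout, $\V$ is a \df{unital quantale}: a complete lattice with a monoid structure $(\otimes,k)$ such that $\otimes$ preserves suprema in each variable. We assume neither commutativity nor $k=\top$.

\begin{nr}\label{monad}
\textbf{The monad.} Let $\T=(T,e,m)$ be a monad on $\Set$. For $f:Y\to TX$ we put
\[
f^*:=m_X\cdot Tf:TY\to TX\ ,
\]
so that Kleisli composition is $f\circ g=f^*\cdot g$. For $f:Y\to TX$, $h:Y\to X$ and $\varphi:Y\to T^2X$, the three monad laws give
\begin{equation}\label{laws}
f^*\cdot e_Y=f\ ,\qquad(e_X\cdot h)^*=Th\ ,\qquad m_X\cdot\varphi^*=(m_X\cdot\varphi)^*\ .
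\end{equation}
We always suppose that $\T$ \df{factors coherently through $\Sup$}. This means that each $TX$ is a complete lattice, that all maps $Th$ and $m_X$ preserve suprema, and that $f\le g$ implies $f^*\le g^*$ in the pointwise order (\df{coherence}). In particular, all maps $Th$ and $f^*$ are monotone.
\end{nr}

\begin{nr}
\textbf{Lax algebras.} A \df{$\V$-matrix} $r:X\tto Y$ is a map $r:X\times Y\to\V$. Its \df{Kleisli extension} $\TM r:TX\tto TY$ is
\[
\TM r(\x,\y):=\bigvee\{a\in\V\mid\x\le(\sigma_r^a)^*(\y)\}\ ,\quad\text{where}\quad
\sigma_r^a(y):=\bigvee\{e_X(x)\mid a\le r(x,y)\}\ .
\]
(The map $\sigma_r^a:Y\to TX$ is written $\eta_X\cdot\rho_r^a$ in \cite{Seal:2009}.) An object of $\Alg(\T,\V)$, or \df{lax algebra}, is a set $X$ with a $\V$-matrix $r:TX\tto X$ that is \df{reflexive} and \df{transitive}:
\begin{enumerate}
\item[$(L_1)$] $k\le r(e_X(z),z)$ ,
\item[$(L_2)$] $\TM r(\X,\y)\otimes r(\y,z)\le r(m_X(\X),z)$ ,
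\end{enumerate}
for all $\X\in T^2X$, $\y\in TX$ and $z\in X$. A morphism $(X,r)\to(Y,s)$ is a map $f:X\to Y$ with
\begin{enumerate}
\item[$(L_3)$] $r(\x,z)\le s(Tf(\x),f(z))$
\end{enumerate}
for all $\x\in TX$ and $z\in X$.
\end{nr}

\begin{nr}
\textbf{Towers.} An object of $\KlAlg(\T,\V)$ is a set $X$ with a \df{$\V$-tower}, that is, a family of maps $\alpha=(\alpha^a:X\to TX)_{a\in\V}$ such that
\begin{enumerate}
\item[$(K_0)$] $\alpha^{\bigvee\A}=\bigwedge_{a\in\A}\alpha^a$ ,
\item[$(K_1)$] $e_X\le\alpha^k$ ,
\item[$(K_2)$] $(\alpha^a)^*\cdot\alpha^b\le\alpha^{a\otimes b}$ ,
\end{enumerate}
for all $\A\subseteq\V$ and $a,b\in\V$. A morphism $(X,\alpha)\to(Y,\beta)$ is a map $f:X\to Y$ with
\begin{enumerate}
\item[$(K_3)$] $Tf\cdot\alpha^a\le\beta^a\cdot f$
\end{enumerate}
for all $a\in\V$. By \eqref{laws}, this is the inequality $(e_Y\cdot f)\circ\alpha^a\le\beta^a\circ(e_Y\cdot f)$ of \cite{Seal:2009}.

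Finally, for any $\V$-matrix $r:TX\tto X$ and any family $\alpha=(\alpha^a:X\to TX)_{a\in\V}$, we set
\[
\alpha_r^a(z):=\bigvee\{\x\in TX\mid a\le r(\x,z)\}\qquad\text{and}\qquad
r_\alpha(\x,z):=\bigvee\{a\in\V\mid\x\le\alpha^a(z)\}\ .
\]
\end{nr}

\section{A reformulation of transitivity}\label{trans}

\begin{prop}\label{key}
A reflexive $\V$-matrix $r:TX\tto X$ is transitive if and only if
\begin{equation}\tag{$L_2'$}
\x\le(\alpha_r^a)^*(\y)\implies a\otimes r(\y,z)\le r(\x,z)
\end{equation}
for all $a\in\V$, $\x,\y\in TX$ and $z\in X$.
\end{prop}

\begin{proof}
Write $\sigma^a$ for $\sigma_r^a:X\to T^2X$. Since $\otimes$ preserves suprema, $(L_2)$ says that
\begin{equation}\label{unfold}
\X\le(\sigma^a)^*(\y)\implies a\otimes r(\y,z)\le r(m_X(\X),z)
\end{equation}
for all $a,\X,\y,z$. Since $m_X$ preserves suprema, we have $m_X\cdot\sigma^a=\alpha_r^a$, and so by \eqref{laws}
\begin{equation}\label{flat}
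m_X\cdot(\sigma^a)^*=(\alpha_r^a)^*\ .
\end{equation}
As $m_X$ is monotone, \eqref{unfold} therefore follows from $(L_2')$ with $\x=m_X(\X)$.

Conversely, assume \eqref{unfold}, and let $\x\le\w:=(\alpha_r^a)^*(\y)$. Reflexivity gives $e_{TX}\cdot e_X\le\sigma^k$, so by \eqref{laws} and coherence
\[
Te_X(\x)=(e_{TX}\cdot e_X)^*(\x)\le(\sigma^k)^*(\x)\le(\sigma^k)^*(\w)\ .
\]
Apply \eqref{unfold} first to $\X=(\sigma^a)^*(\y)$, and then to $\X=Te_X(\x)$ with $(k,\w)$ in place of $(a,\y)$. The map $m_X$ sends these two elements to $\w$ and $\x$ respectively, so
\[
a\otimes r(\y,z)\le r(\w,z)=k\otimes r(\w,z)\le r(\x,z)\ .\qedhere
\]
\end{proof}

\section{Towers as adjoints of lax algebras}\label{main}

\begin{thm}\label{thm}
Let $\T$ be a monad on $\Set$ that factors coherently through $\Sup$, and let $\V$ be any unital quantale. Then $r\mapsto\alpha_r$ and $\alpha\mapsto r_\alpha$ define mutually inverse concrete functors between $\Alg(\T,\V)$ and $\KlAlg(\T,\V)$.
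\end{thm}

\begin{proof}
Call a $\V$-matrix $r:TX\tto X$ and a family $\alpha=(\alpha^a:X\to TX)_{a\in\V}$ \df{adjoint} if
\begin{equation}\label{adj}
a\le r(\x,z)\iff\x\le\alpha^a(z)
\end{equation}
for all $a,\x,z$. This forces $\alpha=\alpha_r$ and $r=r_\alpha$. It is thus enough to show that structures of either kind have adjoints, and that the axioms correspond under \eqref{adj}.

\emph{Adjoints exist.} Let $(X,r)$ be a lax algebra and $\alpha=\alpha_r$. In \eqref{adj}, ``$\Rightarrow$'' holds by definition. For ``$\Leftarrow$'', take $\y=e_X(z)$ in $(L_2')$: if $\x\le\alpha^a(z)$, then $a\le a\otimes r(e_X(z),z)\le r(\x,z)$.

Now let $\alpha$ be a $\V$-tower and $r=r_\alpha$. This time ``$\Leftarrow$'' holds by definition. By $(K_0)$, we have $\x\le\alpha^{r(\x,z)}(z)$, and $a\mapsto\alpha^a$ reverses the order; this gives ``$\Rightarrow$''.

\emph{The axioms correspond.} Let $r$ and $\alpha$ be any adjoint pair. Then $(K_0)$ holds, because
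\[
\x\le\alpha^{\bigvee\A}(z)\iff\textstyle\bigvee\A\le r(\x,z)\iff\x\le\alpha^a(z)\text{ for all }a\in\A\ .
\]
The equivalence of $(L_1)$ and $(K_1)$ is \eqref{adj} for $a=k$ and $\x=e_X(z)$. When they hold, Proposition \ref{key} lets us replace $(L_2)$ by $(L_2')$, whose conclusion says that $b\le r(\y,z)$ implies $a\otimes b\le r(\x,z)$ for every $b\in\V$. Hence \eqref{adj} turns $(L_2')$ into
\[
\x\le(\alpha^a)^*(\y)\ \text{ and }\ \y\le\alpha^b(z)\implies\x\le\alpha^{a\otimes b}(z)\ ,
\]
which is $(K_2)$ since $(\alpha^a)^*$ is monotone. Likewise, if $s$ and $\beta$ are adjoint on $Y$, then \eqref{adj} turns $(L_3)$ into
\[
\x\le\alpha^a(z)\implies Tf(\x)\le\beta^a(f(z))\ ,
\]
which is $(K_3)$ since $Tf$ is monotone.
\end{proof}

\begin{rem}\label{compare}
The proof in \cite{Seal:2009} relies on the following preparatory material, numbered as in that paper:
\begin{itemize}
\item a monad morphism from the powerset monad to $\T$ (3.1);
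\item the fact that $\TM$ is a lax extension (3.2), and the resulting rule $\TM(s\cdot f)=\TM s\cdot Tf$ (2.4);
\item order-compatibility of $\TM$, an estimate for $\TM$ on diagonal matrices, and continuity of all lax algebras (3.3);
\item the approximation relation $\prec$ of a completely distributive lattice (2.3), and a second form of $(K_0)$ in terms of it (4.1).
\end{itemize}
It then checks the two functors and their two composites separately. Above, Proposition \ref{key} is the only preparation, and \eqref{adj} settles these four checks together. The related result of \cite{Hofmann/Seal:2015} rests on an order-isomorphism between the Kleisli category and the dual of a category of unitary relations (Theorem 3.6.2 there). We need no such category, and so no associativity or unit laws for the composition of relations.
\end{rem}

\begin{rem}\label{credit}
Several ingredients are due to Seal. Identity \eqref{flat} occurs in his proof that $r_\alpha$ is transitive. Our first substitution into \eqref{unfold} extends the one with $\y=e_X(z)$ in his continuity argument, and the second is a direct proof of the known fact that $r$ reverses the order of $TX$ (\cite{Seal:2005}, \cite[2.5]{Seal:2009}). He also observes that a tower is a sup-preserving map. Viewing convergence and neighborhoods as adjoint is standard, see \cite[Section IV.1]{HST:2014}, and our use of $(K_0)$ in place of $\prec$ parallels \cite[Proposition 2.6]{Lai/Tholen:2016}. Our contribution is to isolate $(L_2')$ and derive the whole theorem from it. The full texts of \cite{Schubert/Seal:2008} and \cite{HST:2014} were not at hand for a line-by-line comparison, so we claim no priority for dropping complete distributivity.
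\end{rem}

\section{Closure spaces over an arbitrary quantale}\label{clos}

Theorem \ref{thm} also removes the distributivity hypothesis from \cite[Corollary 5.8]{Seal:2009}.

\begin{nr}
\textbf{Up-sets.} Let $PX$ be the powerset of $X$, and $DX$ the set of upward closed subsets of $PX$, ordered by reverse inclusion. The \df{up-set monad} $\D$ is determined by
\[
A\in e_X(x)\iff x\in A\qquad\text{and}\qquad A\in f^*(\y)\iff\{y\in Y\mid A\in f(y)\}\in\y\ ,
\]
for $f:Y\to DX$ and $\y\in DY$. Suprema in $DX$ are intersections, so they are preserved by every $f^*$, and in particular by all maps $Dh$ and $m_X$. Coherence holds because $\y$ is upward closed.
\end{nr}

\begin{nr}
\textbf{Closure spaces.} For $c:PX\times X\to\V$, put $c_a[A]:=\{x\in X\mid a\le c(A,x)\}$. The pair $(X,c)$ is an object of $\Cls(\V)$ if $c$ is monotone in its first variable and
\[
A\subseteq c_k[A]\ ,\qquad a\otimes c(c_a[A],x)\le c(A,x)
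\]
for all $a,A,x$. A morphism $(X,c)\to(Y,d)$ is a map $f$ with $c(A,x)\le d(f(A),f(x))$ for all $A,x$.
\end{nr}

\begin{cor}
For every unital quantale $\V$, the category $\Alg(\D,\V)$ formed with the Kleisli extension is concretely isomorphic to $\Cls(\V)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm} we may work with towers. Following \cite[Proposition 5.6]{Seal:2009}, set
\[
a\le c(A,x)\iff X\setminus A\notin\alpha^a(x)\ .
\]
Infima in $DX$ are unions, so $(K_0)$ says that the elements $a$ satisfying the right-hand side form a principal down-set of $\V$. The formula is therefore a bijection between families $(\alpha^a:X\to DX)_{a\in\V}$ satisfying $(K_0)$ and maps $c$ that are monotone in $A$. Under it, $(K_1)$ reads $A\subseteq c_k[A]$. Moreover,
\[
X\setminus A\notin(\alpha^a)^*(\alpha^b(x))\iff X\setminus c_a[A]\notin\alpha^b(x)\iff b\le c(c_a[A],x)\ ,
\]
so $(K_2)$ reads $a\otimes c(c_a[A],x)\le c(A,x)$. Lastly, $(K_3)$ reads $c(f^{-1}(B),x)\le d(B,f(x))$ for all $B\subseteq Y$. This is equivalent to the morphism condition of $\Cls(\V)$ by monotonicity, since $A\subseteq f^{-1}(f(A))$ and $f(f^{-1}(B))\subseteq B$.
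\end{proof}

\begin{thebibliography}{9}

\bibitem{Barr:1970}
M.~Barr. Relational algebras. In \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137, pages 39--55. Springer, 1970.

\bibitem{Gahler:1992}
W.~G\"ahler. Monadic topology -- a new concept of generalized topology. In \emph{Recent Developments of General Topology and its Applications}, Math. Res. 67, pages 136--149. Akademie-Verlag, 1992.

\bibitem{Hofmann/Seal:2015}
D.~Hofmann and G.~J. Seal. A cottage industry of lax extensions. arXiv:1507.08172, 2015.

\bibitem{HST:2014}
D.~Hofmann, G.~J. Seal and W.~Tholen, editors. \emph{Monoidal Topology: A Categorical Approach to Order, Metric, and Topology}. Cambridge University Press, 2014.

\bibitem{Lai/Tholen:2016}
H.~Lai and W.~Tholen. Quantale-valued approach spaces via closure and convergence. arXiv:1604.08813, 2016.

\bibitem{Schubert/Seal:2008}
C.~Schubert and G.~J. Seal. Extensions in the theory of lax algebras. \emph{Theory Appl. Categ.}, 21(7):118--151, 2008.

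\bibitem{Seal:2005}
G.~J. Seal. Canonical and op-canonical lax algebras. \emph{Theory Appl. Categ.}, 14(10):221--243, 2005.

\bibitem{Seal:2009}
G.~J. Seal. A Kleisli-based approach to lax algebras. \emph{Appl. Categ. Structures}, 17:75--89, 2009. Numbering refers to the August 2006 version of arXiv:math/0510281.

\bibitem{Zhang:2000}
D.~Zhang. Tower extension of topological constructs. \emph{Comment. Math. Univ. Carolin.}, 41(1):41--51, 2000.

\end{thebibliography}

\end{document}
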